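\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand*{\HD}{\mathcal{H}(2)}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Zp}{\Z_{>0}}
\newcommand*{\T}{\mathbf{T}}
\newcommand*{\pr}{\mathrm{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Orbitwise countings in $\HD$ and points of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the formulae of Leli\`evre \& Royer for
the sizes of the two orbits of primitive square-tiled surfaces in $\HD$ with
an odd number of squares. By symmetry, exactly two thirds of the surfaces of
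type A have two cylinders of odd height. One step of Euclid's algorithm then
counts these surfaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem
of Leli\`evre \& Royer \cite{LR}.

\begin{thm}\label{thm:main}
Let $n$ be odd. The orbits $A_n$ and $B_n$ of primitive surfaces with $n$
squares in $\HD$ have cardinalities
\[
a_n^{\pr}=\frac{3}{16}(n-1)n^2\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr)
\qquad(n\geq1)
\]
and
\[
b_n^{\pr}=\frac{3}{16}(n-3)n^2\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr)
\qquad(n\geq3),
\]
where $p$ runs over primes. Moreover $b_1^{\pr}=0$.
\end{thm}

\begin{rem}
Here $A_n$ and $B_n$ are the sets of primitive surfaces of type A and of
type B (definition~\ref{dfn:type}). Each of them, when nonempty, is a single
$\SL(2,\Z)$-orbit. This is due to Hubert \& Leli\`evre \cite{HL} for prime
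$n$ and to McMullen \cite{Mc} in general. As in \cite{LR}, this fact
justifies the word ``orbit'' and plays no part in the counting.
\end{rem}

Theorem~\ref{thm:main} is equivalent to the following statement, in which
$\sigma_k(n)=\sum_{d\mid n}d^k$.

\begin{thm}\label{thm:all}
Let $n$ be odd. The numbers of surfaces of type A and of type B with $n$
squares in $\HD$, with no primitivity condition, are
\[
a_n=\frac3{16}\bigl[\sigma_3(n)-n\sigma_1(n)\bigr],\qquad
b_n=\frac3{16}\bigl[\sigma_3(n)-3n\sigma_1(n)+2\sigma_1(n)\bigr].
\]
\end{thm}

The enumeration of square-tiled surfaces by cylinders goes back to Zorich
\cite{Zo} and to Eskin, Masur \& Schmoll \cite{EMS}, who found the total
$a_n^{\pr}+b_n^{\pr}$. The way it splits was conjectured in \cite{HL}. The
proof in \cite{LR} determines the type of a surface from the parities of its
heights, lengths and twists. This divides type A into three families, which
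are counted by M\"obius inversion from the sums
$\sum_{ka+b=n}\sigma_1(a)\sigma_1(b)$ for $k=1,2,4$. These sums are evaluated
with quasimodular forms of levels $1$, $2$ and $4$. Bainbridge \cite{Ba}
obtained the theorem independently, as a computation of Euler characteristics
of Teichm\"uller curves in compactified Hilbert modular surfaces. Kappes \&
M\"oller \cite{KM} used theta functions on these surfaces for the analogous
problem in $\mathcal{H}(1,1)$.

The three convolution sums also have elementary evaluations \cite{HOSW}, but
inserting these in \cite{LR} would leave the case analysis as it is. Our
simplification is to remove that analysis. A surface of type A singles out
one of the three points of order two of the torus, and $\SL(2,\Z)$ makes the
three equally frequent. Two of them correspond exactly to the surfaces with
two cylinders of odd height. Hence $a_n$ is $3/2$ times a single sum, and we
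never need to know the type of any other surface. That sum telescopes to
$\frac18\sum_{d\mid n}(d^3-nd)$.

Several ingredients are classical. The distinguished point comes from the
work of Kuhn \cite{Ku} and Kani \cite{Ka}, and its behaviour under
$\SL(2,\Z)$ underlies the invariant of \cite{HL} (see
\cite[Appendix D]{FM}). The telescoping is the method of Liouville, as found
in \cite{Sk}, \cite{HOSW} and \cite{Wi}, and the values of the two sums to
which we apply it are known. The ratio $2/3$ can be read off after the fact
from the formulae of \cite{LR}. What we have not seen elsewhere is its direct
proof and its use as the means of counting.

The paper runs as follows. Section~\ref{sec:geo} recalls the standard
geometry, with proofs. In section~\ref{sec:sums} we express $a_n$ and
$a_n+b_n$ by two sums; proposition~\ref{prop:A} is the key step. Both sums
are evaluated in section~\ref{sec:liou}, and the theorems follow in
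section~\ref{sec:proof}. In section~\ref{sec:fourier} we recover the
quasimodular generating series of \cite{LR} as a consequence.

\section{Geometric background}\label{sec:geo}

\subsection{Square-tiled surfaces}

Let $\T=\R^2/\Z^2$. By a \emph{surface with $n$ squares} we mean a connected
surface $S$ glued from $n$ unit squares by translations, in which one vertex
$P$ has angle $6\pi$ and all others have angle $2\pi$. These are the
square-tiled surfaces of $\HD$. They have genus two and are counted up to
translation isomorphism. The tiling gives a covering $\varpi\colon S\to\T$ of
degree $n$, ramified only at $P$, where the local degree is $3$.

The form $dz$ of the squares defines a holomorphic form $\omega$ on $S$. Its
integrals over closed curves make up the \emph{lattice of periods}
$\Per(S)\subset\Z^2$, and $S$ is \emph{primitive} if $\Per(S)=\Z^2$.
Conversely, any translation surface in $\HD$ with periods in $\Z^2$ is
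square-tiled, by means of $\varpi(x)=\int_P^x\omega \bmod\Z^2$.

A matrix $M\in\GL(2,\R)^+$ acts by composition with the charts. It multiplies
the area by $\det M$, and $\Per(MS)=M\Per(S)$.

\subsection{Cylinder decompositions}

Cutting $S$ along the three horizontal saddle connections (the horizontal
segments from $P$ to itself) leaves a union of cylinders
$\R/u\Z\times(0,h)$, of integer width $u$ and height $h$. Put
\[
\Omega_n=\bigl\{(u_1,u_2,h_1,h_2)\in\Zp^4\colon h_1u_1+h_2u_2=n\bigr\}.
\]
The following description is standard \cite{Zo,EMS,HL}.

\begin{lem}\label{lem:cyl}
A surface with $n$ squares has either one cylinder, or two cylinders of
different widths. For each $d\mid n$, there are $\frac d3\binom{d-1}{2}$
one-cylinder surfaces of width $d$. For each element of $\Omega_n$ with
$u_1<u_2$, there are $u_1u_2$ two-cylinder surfaces with widths $u_1,u_2$ and
heights $h_1,h_2$.
\end{lem}

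\begin{proof}
For $j\in\Z/3\Z$, let $\gamma_j$ be the saddle connection leaving $P$
rightwards at angle $2\pi j$. It returns at angle $2\pi\tau(j)+\pi$, for some
permutation $\tau$. It is followed by $\gamma_{\tau(j)}$ along the bottom of
a cylinder, and by $\gamma_{\tau(j)+1}$ along a top. There are as many tops
as bottoms, which excludes the permutations $j\mapsto j$ and $j\mapsto j-1$.

If $\tau$ is $j\mapsto j+1$, there is one cylinder, with bottom
$\gamma_0\gamma_1\gamma_2$ and top $\gamma_0\gamma_2\gamma_1$. For width $d$
there are $\binom{d-1}2$ choices for the three lengths, and $d$ for the
twist, that is, the position of the top relative to the bottom. Each surface
arises three times, once for each choice of $\gamma_0$. Indeed, a translation
automorphism permuting the $\gamma_j$ cyclically would have to turn the
bottom and the top by $d/3$ in opposite directions, which is impossible.

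Otherwise $\tau$ is a transposition, and exactly one choice of $\gamma_0$
makes it $(0\ 1)$. The bottoms are $\gamma_2$ and $\gamma_0\gamma_1$, and the
tops are $\gamma_1$ and $\gamma_0\gamma_2$. Comparing lengths, one cylinder
lies between $\gamma_2$ and $\gamma_1$, and the other is wider. The widths
determine the three lengths, and there remain $u_1u_2$ choices of twists.
\end{proof}

\subsection{Weierstrass points}

The hyperelliptic involution $\iota$ of $S$ is its unique holomorphic
involution with six fixed points, the \emph{Weierstrass points}. It satisfies
$\iota^*\omega=-\omega$, so it has the form $z\mapsto c-z$ in the charts, it
fixes $P$, and $\varpi\circ\iota=-\varpi$. The Weierstrass points therefore
lie above the four points of $\T[2]=\frac12\Z^2/\Z^2$.

\begin{lem}[\cite{Ku,Ka}]\label{lem:w}
If $n$ is odd, one point $w(S)$ of $\T[2]$ has three Weierstrass points above
it, and the other three have one each.
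\end{lem}

\begin{proof}
Each of the four fibres is stable under $\iota$ and has $n$ or $n-2$ points,
so it contains an odd number of fixed points. Four positive odd integers with
sum $6$ are $3,1,1,1$.
\end{proof}

\begin{dfn}\label{dfn:type}
For odd $n$, the surface $S$ has \emph{type A} if exactly one Weierstrass
point is a vertex of the tiling, that is, if $w(S)\neq0$. It has
\emph{type B} if three are, that is, if $w(S)=0$.
\end{dfn}

Let $M$ be an integer matrix of odd positive determinant. In the charts of
$MS$, the map $\iota$ still has the form $z\mapsto c-z$, so $S$ and $MS$ have
the same Weierstrass points. The projection of $MS$ to $\T$ is
$M\circ\varpi$, and $M$ permutes $\T[2]$. Hence
\begin{equation}\label{eq:equiv}
w(MS)=M\,w(S).
\end{equation}
In particular $M$ preserves the type.

\section{Sum formulae for the countings}\label{sec:sums}

From now on $n$ is odd. A sum indexed by conditions on the $u_i$ and $h_i$
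runs over the elements of $\Omega_n$ satisfying these conditions.

\subsection{Countings without primitivity}

Lemma~\ref{lem:cyl} gives the total
\begin{equation}\label{eq:total}
a_n+b_n=\sum_{u_1<u_2}u_1u_2+\sum_{d\mid n}\frac{d(d-1)(d-2)}{6}.
\end{equation}
The formula for type A alone is even shorter.

\begin{prop}\label{prop:A}
We have
\[
a_n=\frac32\sum_{\substack{u_1<u_2\\ h_1,h_2\ \mathrm{odd}}}u_1u_2.
\]
\end{prop}

\begin{proof}
Let $C\subset\T$ be the horizontal circle at height $1/2$. We count in two
ways the surfaces with $n$ squares that have four Weierstrass points
above~$C$.

The circle $C$ meets $\T[2]$ in two of its three nonzero points. By
lemma~\ref{lem:w}, there are four Weierstrass points above $C$ if and only if
$w(S)\in C$. Now $\SL(2,\Z)$ permutes the surfaces with $n$ squares and is
transitive on the nonzero points of $\T[2]$. By \eqref{eq:equiv}, each of
these points equals $w(S)$ for exactly $a_n/3$ surfaces. The count is thus
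$2a_n/3$.

On the other hand, $\iota$ preserves each cylinder, since no two have the
same width. It acts on $\R/u\Z\times(0,h)$ by $(x,y)\mapsto(c-x,h-y)$, so it
has exactly two fixed points there, both at height $h/2$. The boundaries of
the cylinders project to height $0$. So they do not meet $\varpi^{-1}(C)$,
and the two fixed points lie above $C$ if and only if $h$ is odd. Hence there
are four Weierstrass points above $C$ if and only if $S$ has two cylinders of
odd height. Lemma~\ref{lem:cyl} counts these surfaces.
\end{proof}

\subsection{Primitive countings}

We write $(f*g)(n)=\sum_{d\mid n}f(d)g(n/d)$. The next lemma is the usual
reduction to primitive surfaces \cite{EMS,LR}.

\begin{lem}\label{lem:prim}
On odd integers, $a=\sigma_1*a^{\pr}$ and $b=\sigma_1*b^{\pr}$.
\end{lem}

\begin{proof}
A sublattice $\Lambda\subset\Z^2$ of index $d$ is $M\Z^2$ for a unique
integer matrix
$M=\bigl(\begin{smallmatrix}r&t\\0&d/r\end{smallmatrix}\bigr)$ with
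$0\leq t<r$. So there are $\sigma_1(d)$ such lattices. The map
$S\mapsto M^{-1}S$ is a bijection from the surfaces with $n$ squares and
lattice of periods $\Lambda$ onto the primitive surfaces of area $n/d$. These
exist only if $d\mid n$. Then $d$ is odd, and the bijection preserves the
type by \eqref{eq:equiv}.
\end{proof}

\section{Liouville's method}\label{sec:liou}

\subsection{One step of Euclid's algorithm}

For a function $G$ on $\Omega_n$ and for $u_1<u_2$, put
\[
G'(u_1,u_2,h_1,h_2)=G(u_1,\,u_2-u_1,\,h_1+h_2,\,h_2).
\]

\begin{lem}\label{lem:liou}
If $G$ is invariant under the exchange of the indices $1$ and $2$, then
\[
2\sum_{u_1<u_2}(G-G')=\sum_{h_1=h_2}G-\sum_{u_1=u_2}G.
\]
\end{lem}

\begin{proof}
By symmetry, the sum of $G$ over $\Omega_n$ equals each side of
\[
2\sum_{u_1<u_2}G+\sum_{u_1=u_2}G=2\sum_{h_1>h_2}G+\sum_{h_1=h_2}G.
\]
The substitution defining $G'$ is a bijection from the part $u_1<u_2$ of
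$\Omega_n$ onto the part $h_1>h_2$, so
$\sum_{h_1>h_2}G=\sum_{u_1<u_2}G'$.
\end{proof}

The two sums on the right of the lemma split according to the divisors $d$ of
$n$. To each $d$ correspond
\begin{itemize}
\item in the first, the $d-1$ terms with $h_1=h_2=n/d$ and $u_1+u_2=d$;
\item in the second, the $n/d-1$ terms with $u_1=u_2=d$ and $h_1+h_2=n/d$.
\end{itemize}

\subsection{Two cylinders of odd height}

\begin{lem}\label{lem:odd}
We have
\[
8\sum_{\substack{u_1<u_2\\ h_1,h_2\ \mathrm{odd}}}u_1u_2
=\sum_{d\mid n}(d^3-nd).
\]
\end{lem}

\begin{proof}
Let $\varepsilon_i\in\{0,1\}$ be the residue of $h_i$ modulo $2$, and take
\[
G=(\varepsilon_1u_1+\varepsilon_2u_2)^2.
\]
If $h_2$ is even, then $G'=G$. If $h_2$ is odd, then
\[
G'=\bigl((1-\varepsilon_1)u_1+u_2-u_1\bigr)^2=(u_2-\varepsilon_1u_1)^2.
\]
In both cases $G-G'=4\varepsilon_1\varepsilon_2u_1u_2$. Since $n/d$ is odd,
$G=d^2$ on all the terms corresponding to $d$ in either sum. So $d$
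contributes $(d-1)d^2-(n/d-1)d^2=d^3-nd$ to the right side of
lemma~\ref{lem:liou}.
\end{proof}

\subsection{Two cylinders of any height}

The next lemma is a form of Besge's classical formula for
$\sum_{a+b=n}\sigma_1(a)\sigma_1(b)$ (see \cite{Wi}). It is needed only for
type B.

\begin{lem}\label{lem:any}
We have
\[
4\sum_{u_1<u_2}u_1u_2=\sum_{d\mid n}\Bigl(\frac{5d^3+d}{6}+2d^2-3nd\Bigr).
\]
\end{lem}

\begin{proof}
Take $G=u_1^2+u_1u_2+u_2^2$. Then $G'=u_1^2-u_1u_2+u_2^2$, so
$G-G'=2u_1u_2$. The divisor $d$ contributes
\[
\sum_{u=1}^{d-1}\bigl(d^2-u(d-u)\bigr)-3d^2\Bigl(\frac nd-1\Bigr)
=(d-1)d^2-\frac{d^3-d}{6}-3nd+3d^2
\]
to the right side of lemma~\ref{lem:liou}, as claimed.
\end{proof}

\section{Proof of the Leli\`evre \& Royer formulae}\label{sec:proof}

\begin{proof}[Proof of theorem~\ref{thm:all}]
Proposition~\ref{prop:A} and lemma~\ref{lem:odd} give
\[
a_n=\frac3{16}\sum_{d\mid n}(d^3-nd).
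\]
Equation \eqref{eq:total} and lemma~\ref{lem:any} give
\[
a_n+b_n=\frac38\sum_{d\mid n}(d^3-2nd+d).
\]
The value of $b_n$ follows by subtraction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $J(n)=n^2\prod_{p\mid n}(1-p^{-2})$ and $\id(n)=n$, and let $\delta$ be
the indicator function of $\{1\}$. The Dirichlet series of $\sigma_k$ and of
$J$ are $\zeta(s)\zeta(s-k)$ and $\zeta(s-2)/\zeta(s)$, and multiplying a
function by $\id$ replaces $s$ by $s-1$. Hence
\[
\sigma_3=\sigma_1*(\id\cdot J),\qquad
\id\cdot\,\sigma_1=\sigma_1*J,\qquad
\sigma_1=\sigma_1*\delta.
\]
Convolution by $\sigma_1$ is injective on functions of an odd positive
integer, because $\sigma_1(1)=1$. Comparing theorem~\ref{thm:all} with
lemma~\ref{lem:prim}, we obtain
\[
a_n^{\pr}=\frac3{16}(n-1)J(n),\qquad
b_n^{\pr}=\frac3{16}\bigl[(n-3)J(n)+2\delta(n)\bigr].
\]
This is theorem~\ref{thm:main}, including the value $b_1^{\pr}=0$.
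\end{proof}

\begin{rem}
For $n=5$, the quadruples with $u_1<u_2$ and odd heights are $(1,4,1,1)$,
$(2,3,1,1)$ and $(1,2,3,1)$, so $a_5=\frac32(4+6+2)=18$. The other two,
$(1,3,2,1)$ and $(1,2,1,2)$, give $5$ surfaces, and there are $10$
one-cylinder surfaces. The total is $12+5+10=27$, so $b_5=9$.
\end{rem}

\section{The generating series}\label{sec:fourier}

The quasimodularity statements of \cite{LR} can now be read off from
theorem~\ref{thm:all}. Let $q=\exp(2i\pi z)$, $D=q\frac{d}{dq}$ and
\[
E_2=1-24\sum_{m\geq1}\sigma_1(m)q^m,\qquad
E_4=1+240\sum_{m\geq1}\sigma_3(m)q^m.
\]
For odd $n$, the number $a_n$ is the coefficient of $q^n$ in
$(E_4+10DE_2)/1280$. To discard the even coefficients, extend $\sigma_k$ by
$0$ outside $\Zp$. Removing the Euler factor at $2$ from
$\zeta(s)\zeta(s-k)$ shows that
\[
\sigma_k(m)-(1+2^k)\sigma_k(m/2)+2^k\sigma_k(m/4)
\]
equals $\sigma_k(m)$ for odd $m$ and $0$ for even $m$. Therefore
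\[
\sum_{n\ \mathrm{odd}}a_nq^n
=\frac1{1280}\bigl[E_4(z)-9E_4(2z)+8E_4(4z)+10D\Phi(z)\bigr],
\]
where $\Phi(z)=E_2(z)-3E_2(2z)+2E_2(4z)$. The function $\Phi$ is a linear
combination of the classical weight $2$ modular forms $2E_2(2z)-E_2(z)$ and
$4E_2(4z)-E_2(z)$. The series is thus quasimodular of weight $4$ and depth
$1$ on $\Gamma_0(4)$.

\begin{thebibliography}{HOSW02}

\bibitem[Bai07]{Ba}
M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus
two}, Geom. Topol. \textbf{11} (2007), 1887--2073.

\bibitem[EMS03]{EMS}
A.~Eskin, H.~Masur and M.~Schmoll, \emph{Billiards in rectangles with
barriers}, Duke Math. J. \textbf{118} (2003), 427--463.

\bibitem[FM13]{FM}
G.~Forni and C.~Matheus, \emph{Introduction to Teichm\"uller theory and its
applications to dynamics of interval exchange transformations, flows on
surfaces and billiards}, arXiv:1311.2758.

\bibitem[HL06]{HL}
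P.~Hubert and S.~Leli\`evre, \emph{Prime arithmetic Teichm\"uller discs in
$\HD$}, Israel J. Math. \textbf{151} (2006), 281--321.

\bibitem[HOSW02]{HOSW}
J.~G. Huard, Z.~M. Ou, B.~K. Spearman and K.~S. Williams, \emph{Elementary
evaluation of certain convolution sums involving divisor functions}, Number
theory for the millennium II, A~K~Peters, 2002, pp.~229--274.

\bibitem[Kan03]{Ka}
E.~Kani, \emph{Hurwitz spaces of genus $2$ covers of an elliptic curve},
Collect. Math. \textbf{54} (2003), 1--51.

\bibitem[KM15]{KM}
A.~Kappes and M.~M\"oller, \emph{Cutting out arithmetic Teichm\"uller curves
in genus two via theta functions}, arXiv:1504.00470.

\bibitem[Kuh88]{Ku}
R.~M. Kuhn, \emph{Curves of genus $2$ with split Jacobian}, Trans. Amer.
Math. Soc. \textbf{307} (1988), 41--49.

\bibitem[LR06]{LR}
S.~Leli\`evre and E.~Royer, \emph{Orbitwise countings in $\HD$ and
quasimodular forms}, Int. Math. Res. Not. (2006), Art. ID 42151, 30~pp.

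\bibitem[McM05]{Mc}
C.~T. McMullen, \emph{Teichm\"uller curves in genus two: discriminant and
spin}, Math. Ann. \textbf{333} (2005), 87--130.

\bibitem[Sko93]{Sk}
N.-P. Skoruppa, \emph{A quick combinatorial proof of Eisenstein series
identities}, J. Number Theory \textbf{43} (1993), 68--73.

\bibitem[Wil11]{Wi}
K.~S. Williams, \emph{Number theory in the spirit of Liouville}, London Math.
Soc. Student Texts, vol.~76, Cambridge University Press, 2011.

\bibitem[Zor02]{Zo}
A.~Zorich, \emph{Square tiled surfaces and Teichm\"uller volumes of the
moduli spaces of abelian differentials}, Rigidity in dynamics and geometry,
Springer, 2002, pp.~459--471.

\end{thebibliography}

\end{document}
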